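\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
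\newcommand{\HSpin}{\mathrm{HSpin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Optimal reduction of structure]{Optimal reduction of structure for torsors over semilocal rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an extension of a finite locally free group scheme by a reductive group scheme over a semilocal ring $k$. We construct a finite subgroup $S\subset G$ to which all $G$-torsors over all semilocal $k$-algebras can be reduced. Chernousov, Gille and Reichstein obtained such a subgroup for connected $G$ with isotrivial radical; neither assumption is needed. As in their work, $S$ lies in the normalizer $N$ of a maximal torus $T$, and all $N$-torsors reduce to it. For split almost simple $G$ we find the smallest subgroups with this property. Except for $\Spin_8$, they are extensions of the Weyl group by the group generated by the quasi-isolated elements of $T$. For $E_8$ the latter is the $60$-torsion of $T$. Finally, the torsors of a split reductive group reduce to a finite \'etale subgroup if and only if its torsion primes are invertible in $k$.
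\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a reductive group scheme over a semilocal ring $k$. Extending their work \cite{CGR1} over fields, Chernousov, Gille and Reichstein \cite[Theorems 1.2 and 1.3]{CGR2} proved that if the radical torus of $G$ is isotrivial, then all $G$-torsors over semilocal $k$-algebras reduce to a single finite subgroup $S$. This subgroup lies in the normalizer $N$ of a maximal torus $T$, and the main step is to reduce $N$-torsors to $S$. They also carried out this step for smooth disconnected groups over an algebraically closed field and, in the split case, over $\bbZ$. In this paper we remove the restrictions on the radical and on the components, and we determine how small $S$ can be.

Rings are commutative and need not be noetherian. Reductive group schemes have connected fibers. A \emph{finite subgroup} is a closed subgroup scheme which is finite and locally free over the base. We say that a $k$-subgroup $S\subset G$ \emph{controls} $G$ if the map of flat cohomology sets $H^1(R,S)\to H^1(R,G)$ is onto for every semilocal $k$-algebra $R$. Some of our statements apply to all schemes $X$ such that
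\begin{equation}\label{e.C}
\text{$\Pic(X')=0$ for every finite \'etale $X$-scheme $X'$.}
\end{equation}
Spectra of semilocal rings have this property. We write $T[m]$ for the $m$-torsion subgroup scheme of a torus $T$.

Our first result is the existence theorem.

\begin{thm}\label{thm1}
Let $k$ be a semilocal ring and
\[ 1\to H\to G\to F\to 1 \]
be an exact sequence of $k$-group schemes, with $H$ reductive and $F$ finite locally free. Let $T$ be a maximal torus of $H$, $N=N_G(T)$ and $W=N/T$. Then $N$ has a finite subgroup $S$ which controls both $N$ and $G$.

If the type of $H$ and the order of $F$ are constant, we can take $S$ to be an extension of $W$ by $T[m]$, for either of the following values of $m$.

\smallskip
(a) $m=d\,|W|$, where $d$ is the degree of any finite \'etale cover of $\Spec(k)$ over which $T[3]\simeq\mu_3^r$. Here $r$ is the rank of $T$, and $d=|\GL_r(\bbF_3)|$ is always possible.

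\smallskip
(b) $m=2h$, provided that $H$ is semisimple. Here $h$ is the least common multiple of the Coxeter numbers of its simple factors. In this case $H^1(X,S)\to H^1(X,N)$ is onto for every $k$-scheme $X$ satisfying \eqref{e.C}.
\end{thm}

A maximal torus always exists; see \S\ref{sect.prel}. Non-isotrivial tori occur already over the local ring of a nodal curve, and a reductive group with such a radical is not even linear \cite{Gi}. The general construction of \cite[Proposition 3.1]{CGR2} starts from a finite subgroup of $N$ mapping onto $W$. Over fields, such subgroups are provided by Brion \cite{Br} and, with explicit bounds, by Lucchini Arteche \cite{LA}. In Theorem~\ref{thm1} their existence is part of the conclusion. For smooth groups we obtain a complete criterion.

\begin{cor}\label{cor1}
Let $G$ be a smooth affine group scheme over a semilocal ring $k$, with $G^0$ reductive. Then $G$ is controlled by a finite subgroup if and only if $G/G^0$ is finite over $k$.
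\end{cor}

We turn to the size of $S$. Over an algebraically closed field the subgroup of \cite[Remark 4.1]{CGR2} has $S\cap T=T[\,|W|^2\,]$. For Chevalley groups over $\bbZ$, Gille and Parimala \cite[Theorem 3.2]{GP} obtain $S\cap T=T[\,2|W|\,]$. Theorem~\ref{thm1}(b) replaces $|W|$ by the Coxeter number, and the next theorem gives the exact answer for almost simple groups.

For a split semisimple group $G$ with split maximal torus $T$, let $\mu(G)\subset T$ be the subgroup generated by all those fixed point subgroups $T^\Gamma$, $\Gamma\subset W$, which are finite. Over $\bbC$ this is the group generated by the elements of $T$ that are quasi-isolated in the sense of Bonnaf\'e \cite{Bo}.

\begin{thm}\label{thm2}
Let $G$ be a split almost simple group over $\bbZ$, $T$ a split maximal torus, $N=N_G(T)$ and $W=N/T$. Suppose first that $G\not\simeq\Spin_8$.

\smallskip
(a) There is a finite $\bbZ$-subgroup $S\subset N$, which is an extension of $W$ by $\mu(G)$, such that $H^1(X,S)\to H^1(X,N)$ is onto for every scheme $X$ satisfying \eqref{e.C}. In particular, $S$ controls $N$ and $G$.

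\smallskip
(b) Over any field $k$, every finite subgroup of $N_k$ which controls $N_k$ maps onto $W$ and contains $\mu(G)_k$.

\smallskip\noindent
If $G=\Spin_8$, then $\mu(G)=T[2]$ must be replaced by three subgroups of order $2^5$, permuted by triality. Part (a) holds for each of them, and every subgroup as in (b) maps onto $W$ and contains one of them.
\end{thm}

Thus for $G\not\simeq\Spin_8$ the least order of a subgroup controlling $N$ is $|W|\cdot|\mu(G)|$. The groups $\mu(G)$ are computed in \S\ref{sect.thm2}, and their orders are as follows. In the first line $d'=d$ if $n$ is odd and $d'=\gcd(d,n/2)$ if $n$ is even.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
G & |\mu(G)| \\ \hline
\SL_n/\mu_d & n\,d^{\,n-2}/d' \\
\SO_{2r+1},\ \Symp_{2r}\ (r\ge2),\quad \SO_{2r}\ (r\ge4) & 2^r \\
\Spin_{2r+1}\ (r\ge3),\quad \Spin_{2r}\ (r\ge5) & 2^{r+1} \\
\PSp_{2r}\ (r\ge3),\quad \PSO_{2r}\ (r\ge4) & 2^{2r-1}\ (r \text{ odd}),\ \ 2^{2r-2}\ (r\text{ even}) \\
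\HSpin_{2r}\ (r\ge6 \text{ even}) & 2^{2r-1} \\
G_2,\quad F_4 & 2^2\cdot3,\quad 2^6\cdot3^4 \\
E_6,\quad E_7,\quad E_8 & 6^6/|\pi_1(G)|,\quad 12^7/|\pi_1(G)|,\quad 60^8
\end{array}
\]
For $E_8$, for example, the exponent $2|W|=1393459200$ drops to $60$, and no further. Proposition~\ref{prop.adm} characterizes the possible groups $S\cap T$ for every split reductive group.

A subgroup which is only required to control $G$ may be smaller. Reichstein and Vistoli \cite[Corollary 5(b)]{RV} showed that, over an algebraically closed field whose characteristic is a torsion prime of $G$, such a finite subgroup cannot be smooth. We prove the converse, over any base.

\begin{thm}\label{thm3}
Let $G$ be a split reductive group over $\bbZ$ and let $t$ be the product of its torsion primes. Then $G$ is controlled by a finite $\bbZ$-subgroup which is \'etale over $\bbZ[1/t]$. For a ring $k$, the group $G_k$ is controlled by a finite \'etale subgroup if and only if $t$ is invertible in $k$.
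\end{thm}

An application of our methods to the isotriviality of torsors is given in \S\ref{sect.thm1}, and twisted forms are discussed in \S\ref{sect.forms}. We do not determine the least order of a subgroup controlling $G$ itself. For $G=\PGL_p$ that question is tied to the cyclicity of central simple algebras of prime degree $p$.

\section{Preliminaries}\label{sect.prel}

Torsors are right torsors, and quotients are taken as fppf sheaves. If $E$ is a $G$-torsor over $X$ and $G$ acts on $Z$ on the left, we denote the twist of $Z$ by $E\times^GZ$. The torsor $E$ reduces to a subgroup $S$ if and only if $E/S=E\times^G(G/S)$ has a section over $X$ \cite[III.3.2.1]{Gir}. The relation of control is transitive, and it is preserved by products and by base change.

A finite algebra over a semilocal ring is semilocal. A semilocal ring has trivial Picard group, and units of its quotients lift to units.

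Let $T$ be an $X$-torus and $X'\to X$ be finite locally free of degree $n$. There is a norm homomorphism $\Nm\colon \mathrm{R}_{X'/X}(T_{X'})\to T$. It is given by norms of units if $T$ is split, and by descent in general. It is functorial in $T$, is invariant under $X$-automorphisms of $X'$, and restricts to $t\mapsto t^n$ on $T$.

\begin{lem}\label{lem.N}
In the setting of Theorem~\ref{thm1}, $H$ has a maximal torus. For any maximal torus $T$, the group $W$ is finite locally free and $N$ controls $G$.
\end{lem}

\begin{proof}
We follow \cite[\S5]{CGR2}. By a theorem of Grothendieck \cite[XIV.3.20]{SGA3}, every reductive group over a semilocal ring has a maximal torus. The group $G$ acts on the scheme $\mathcal T$ of maximal tori of $H$, and maximal tori are \'etale locally $H$-conjugate. Hence $G/N=\mathcal T$ and $N\to F$ is an epimorphism. So $W$ is an extension of $F$ by the finite \'etale group $N_H(T)/T$, and is finite locally free. If $E$ is a $G$-torsor over a semilocal ring $R$, then $E/N$ is the scheme of maximal tori of the reductive $R$-group $E\times^GH$. It has an $R$-point, again by Grothendieck's theorem.
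\end{proof}

All our lower bounds on $S\cap T$ come from the generic torsor.

\begin{lem}\label{lem.generic}
Let $G$ be a smooth affine group over an algebraically closed field, controlled by a finite subgroup $S$. Then there is a $G$-equivariant morphism $\varphi\colon U\to G/S$, where $U$ is a dense $G$-stable open subset of a linear representation of $G$. In particular, $S$ maps onto $G/G^0$.
\end{lem}

\begin{proof}
Embed $G$ in $\GL_n$ and let it act on $n\times n$ matrices by $g\cdot u=ug^{-1}$. The generic fiber of $\GL_n\to\GL_n/G$ reduces to $S$. This reduction spreads out to a dense open subset of $\GL_n/G$ and gives $\varphi$ on its preimage $U$. Since $U$ is irreducible and $\varphi$ is onto, $G/S$ is connected.
\end{proof}

\section{A common step in the proofs of Theorems~\ref{thm1} and~\ref{thm2}}\label{sect.step}

Throughout this section $k$ is any ring and
\[ 1\to T\to N\to W\to 1 \]
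is an exact sequence of $k$-groups, where $T$ is a torus and $W$ is finite locally free. We write $\bar g$ for the image of $g\in N$ in $W$. The group $W$ acts on $T$ by conjugation. We will first build the homogeneous space $N/S$ and then obtain $S$ as a stabilizer.

\begin{lem}\label{lem.stab}
Let $Q$ be a commutative $k$-group and $T'$ a $k$-torus, both with an action of $W$, and let $\nu\colon Q\to T'$ be a $W$-equivariant homomorphism. Let $P$ be a $Q$-torsor with a left action of $N$ such that
\[ g(pq)=g(p)\,\bar g(q)\quad\text{and}\quad tp=p\,\iota(t)\qquad(g\in N,\ t\in T,\ p\in P,\ q\in Q), \]
where $\iota\colon T\to Q$ is a homomorphism. Suppose that $P(k)\neq\emptyset$ and that $f=\nu\circ\iota$ is an isogeny. Then $N$ has a finite subgroup $S$, an extension of $W$ by $\ker(f)$, such that an $N$-torsor $E$ reduces to $S$ whenever $E\times^NP$ has a section.
\end{lem}

\begin{proof}
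Let $Z=P\times^QT'$ be the $T'$-torsor induced by $\nu$. The group $N$ acts on it by $g[p,x]=[gp,\bar g(x)]$, and the map $P\to Z$, $p\mapsto[p,1]$, is $N$-equivariant. Choose $z\in Z(k)$ and let $S$ be its stabilizer.

The torus $T$ acts on $Z$ by translations through $f$. This action is transitive for the fppf topology, with stabilizer $\ker(f)$. Hence $Z=N/S$, $S\cap T=\ker(f)$, and $S\to W$ is an epimorphism. Being a $\ker(f)$-torsor over $W$, the group $S$ is finite locally free. A section of $E\times^NP$ yields a section of $E\times^NZ=E/S$.
\end{proof}

Our first application is a geometric form of the restriction-corestriction argument of \cite[\S3]{CGR2}.

\begin{prop}\label{prop.norm}
Suppose that $W$ has order $n$, and that the integer $d\ge1$ kills the class of the $T$-torsor $N\to N/T$ over the scheme $N/T$. Then $N$ has a finite subgroup $S$, an extension of $W$ by $T[nd]$, such that an $N$-torsor $E$ over a $k$-scheme reduces to $S$ whenever $d\cdot H^1(E/T,T)=0$.
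\end{prop}

\begin{proof}
Identify $T/T[d]$ with $T$ by means of $t\mapsto t^d$. Then $N/T[d]\to W$ is a $T$-torsor, and it is trivial by assumption. So its sheaf of sections $P$ has a $k$-point, and is a torsor under the group $Q=\mathrm{R}_{W/k}(T_W)$ of morphisms of schemes $W\to T$. Let $N$ act on $P$ and $W$ on $Q$ by
\[ (gs)(w)=g\,s(\bar g^{-1}w),\qquad (vq)(w)=q(v^{-1}w). \]
The identities of Lemma~\ref{lem.stab} hold, with $\iota(t)(w)=w^{-1}(t)^d$. Define $\nu\colon Q\to T$ by
\[ \nu(q)=\Nm\bigl(w\mapsto w(q(w))\bigr). \]
The norm is invariant under translations of $W$ and functorial in $T$, so
\[ \nu(vq)=\Nm\bigl(w\mapsto vw(q(w))\bigr)=v(\nu(q)). \]
Moreover $\nu(\iota(t))=\Nm(t^d)=t^{nd}$. Let $S$ be given by Lemma~\ref{lem.stab}.

Let $E$ be an $N$-torsor. A pair $(e,s)\in E\times P$ defines a section $ew\mapsto e\,s(w)$ of $E/T[d]\to E/T$, and $(eg,g^{-1}s)$ defines the same section. The resulting map from $E\times^NP$ to the sheaf of sections of $E/T[d]\to E/T$ is an isomorphism, as one checks after trivializing $E$. The class of $E/T[d]$ in $H^1(E/T,T)$ is $d$ times that of $E$. If it vanishes, then $E\times^NP$ has a section.
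\end{proof}

Our second application yields much smaller subgroups. Let $I$ be a finite \'etale $k$-scheme with an action of $W$, and $L$ an $N$-equivariant line bundle on $I$. The torus $T$ acts on $L$ through a family of characters $(\chi_i)_{i\in I}$. Let $T'$ be a torus with an action of $W$, and let $(y_i)_{i\in I}$ be a family of cocharacters of $T'$, that is, a cocharacter of $T'_I$, such that $y_{wi}=wy_i$. Products over $I$ make sense \'etale locally on $\Spec(k)$, where $I$ is constant, and they descend to $k$.

\begin{prop}\label{prop.mon}
Suppose that $L$ is trivial as a line bundle and that
\[ f\colon T\to T',\qquad f(t)=\prod_{i\in I}y_i(\chi_i(t)), \]
is an isogeny. Then $N$ has a finite subgroup $S$, an extension of $W$ by $\ker(f)$, such that $H^1(X,S)\to H^1(X,N)$ is onto for every $k$-scheme $X$ satisfying \eqref{e.C}.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem.stab} with $Q=\mathrm{R}_{I/k}(\bbG_m)$, $P$ the sheaf of trivializations of $L$, $\iota(t)=(\chi_i(t))_i$ and $\nu(q)=\prod y_i(q_i)$. If $E$ is an $N$-torsor over $X$, then $E\times^NP$ is the sheaf of trivializations of the line bundle $E\times^NL$ on the finite \'etale $X$-scheme $E\times^NI$. It has a section by \eqref{e.C}.
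\end{proof}

\begin{remark}
Suppose that $W$ is \'etale and that $T$ is split by a Galois cover $k'/k$ of degree $d$. For an $N$-torsor $E$ over $X$, the scheme $(E/T)\times_kk'$ is a torsor over $X$ under a finite \'etale group. If its Picard group vanishes, then $d$ kills $H^1(E/T,T)$ by restriction-corestriction. Thus Proposition~\ref{prop.norm} applies to all the schemes $X$ allowed in \cite[Theorem 1.2]{CGR2}, and it recovers the three cases of that theorem at once.
\end{remark}

\section{Non-isotrivial tori and a lemma of Minkowski}\label{sect.tori}

To use Proposition~\ref{prop.norm} we must bound the exponent of $H^1(R,T)$, although no finite \'etale cover need split $T$. It turns out to be enough to split $T[3]$. Recall Minkowski's lemma: the kernel of $\GL_r(\bbZ)\to\GL_r(\bbF_3)$ is torsion free.

\begin{prop}\label{prop.90}
Let $T$ be a torus over a ring $k$ with $T[3]\simeq\mu_3^r$. Then $H^1(R,T)=0$ for every semilocal $k$-algebra $R$.
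\end{prop}

\begin{proof}
The torus and the isomorphism descend to a finitely generated subring of $k$. So we may assume that $k$ is nonzero and of finite type over $\bbZ$. By noetherian induction we may also assume that the proposition holds for $T$ over $k/\mathfrak a$, for every ideal $\mathfrak a\ne0$.

Let $E$ be a $T$-torsor over $R$. It is smooth and affine over $R$, so its points lift along nilpotent ideals. If the nilradical $\mathfrak n$ of $k$ is nonzero, then $E$ has a point over $R/\mathfrak nR$ and hence over $R$. Assume from now on that $k$ is reduced. Its normalization $\tilde k$ is finite over $k$, so the conductor $\mathfrak c=\operatorname{Ann}_k(\tilde k/k)$ is nonzero.

The torus $T$ splits over $\tilde k$. Indeed, over each connected component of $\Spec(\tilde k)$ it is isotrivial \cite[X.5.16]{SGA3}, so it is given by a representation of the fundamental group in $\GL_r(\bbZ)$ with finite image. This representation is trivial modulo $3$, and therefore trivial by Minkowski's lemma.

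The ring $\tilde R=R\otimes_k\tilde k$ is semilocal, so $E$ has a point $x\in E(\tilde R)$. By induction it also has a point $y\in E(R/\mathfrak cR)$. Their images in $E(\tilde R/\mathfrak c\tilde R)$ differ by an element of $T(\tilde R/\mathfrak c\tilde R)$. This element is an $r$-tuple of units, so it lifts to $T(\tilde R)$. After translating $x$ we may assume that the two images agree. Since $E$ is affine, $(x,y)$ is then a point of $E$ over
\[ B=\tilde R\times_{\tilde R/\mathfrak c\tilde R}R/\mathfrak cR. \]

Tensoring the exact sequence $0\to k\to\tilde k\oplus k/\mathfrak c\to\tilde k/\mathfrak c\to0$ with $R$ shows that $R\to B$ is onto. Its kernel $J$ lies in $\mathfrak cR$. For $c\in\mathfrak c$, multiplication by $c$ on $k$ factors $k$-linearly through $\tilde k$. So multiplication by $c$ on $R$ factors through $\tilde R$, and it kills $J$. Thus $J^2=0$, and our point lifts to $E(R)$.
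\end{proof}

\begin{cor}\label{cor.exp}
Let $T$ be a torus of rank $r$ over a ring $k$, and let $k'/k$ be a finite \'etale cover of degree $d$ over which $T[3]\simeq\mu_3^r$. Then $d\cdot H^1(R,T)=0$ for every semilocal $k$-algebra $R$. There is such a cover with $d=|\GL_r(\bbF_3)|$.
\end{cor}

\begin{proof}
We have $H^1(R\otimes_kk',T)=0$ by Proposition~\ref{prop.90}, and the first assertion follows by restriction-corestriction. The scheme of isomorphisms between $T[3]$ and $\mu_3^r$ is a $\GL_r(\bbF_3)$-torsor over $k$, which gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm1} and an application}\label{sect.thm1}

Writing $k$ as a finite product, we may assume that the type of $H$ and the order of $F$ are constant. By Lemma~\ref{lem.N} it suffices to find $S$ controlling $N$.

\smallskip
(a) If $E$ is an $N$-torsor over a semilocal $k$-algebra $R$, then $E/T$ is finite over $R$ and hence semilocal. By Corollary~\ref{cor.exp}, $d$ kills $H^1(E/T,T)$. This applies in particular to $R=k$ and $E=N$. Now use Proposition~\ref{prop.norm}.

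\smallskip
(b) Let $I$ be the finite \'etale $k$-scheme of roots of $(H,T)$. The root spaces in the Lie algebra of $H$ form an $N$-equivariant line bundle $L$ on $I$, with $\chi_\alpha=\alpha$. It is trivial as a line bundle because $I$ is semilocal. Put $T'=T$ and $y_\alpha=(h/h_\alpha)\alpha^\vee$, where $h_\alpha$ is the Coxeter number of the irreducible component containing $\alpha$.

Let $\Phi$ be an irreducible component of the root system, of rank $l$. The endomorphism $x\mapsto\sum_{\alpha\in\Phi}\la\alpha,x\ra\alpha^\vee$ vanishes on the coroots of the other components. On the span of $\Phi^\vee$ it is a scalar, since the Weyl group acts absolutely irreducibly there. Its trace is $2|\Phi|$, so the scalar is $2|\Phi|/l$, which is twice the Coxeter number of $\Phi$. Therefore $\prod_\alpha y_\alpha(\alpha(t))=t^{2h}$, and Proposition~\ref{prop.mon} applies. \qed

\begin{proof}[Proof of Corollary~\ref{cor1}]
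The quotient $G/G^0$ is a separated \'etale $k$-group of finite presentation \cite[Proposition 3.1.3]{Co}. If it is finite, apply Theorem~\ref{thm1}. Conversely, suppose that a finite subgroup $S$ controls $G$. Lemma~\ref{lem.generic}, applied to the geometric fibers, shows that $S\to G/G^0$ is surjective. Hence $G/G^0$ is proper and quasi-finite, so it is finite.
\end{proof}

\begin{remark}
Reductivity cannot be dropped. Let $k=\bbC[[x]]$ and let $G$ be the dilatation of $\PGL_2$ at the identity of the closed fiber. It is smooth and affine with connected fibers. Its closed fiber is a vector group, so its only finite subgroup is trivial. But its generic fiber is $\PGL_2$, which has nontrivial torsors over some fields.
\end{remark}

\begin{remark}
Theorem~\ref{thm1} remains true, with the same proof, if semilocal rings are replaced throughout by local-global rings. We used only the three facts on semilocal rings recalled at the start of \S\ref{sect.prel} and the existence of maximal tori. For local-global rings these are provided by \cite{EG} and \cite{GN}.
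\end{remark}

Torsors over a semilocal ring under a reductive group with isotrivial radical are known to be isotrivial \cite[XXIV, 4.1.5 and 4.1.6]{SGA3}. Here too the assumption on the radical can be removed.

\begin{prop}
Let $G$ be a reductive group of rank $r$ over a semilocal ring $R$, whose Weyl group has order $n$. Then every $G$-torsor over $R$ is trivialized by a finite \'etale cover of degree $n\,|\GL_r(\bbF_3)|$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.N} the torsor comes from an $N$-torsor $E$. Over the cover $E/T$, of degree $n$, it reduces to $T$. Over a further cover of degree $|\GL_r(\bbF_3)|$ we have $T[3]\simeq\mu_3^r$, and Proposition~\ref{prop.90} applies.
\end{proof}

\section{Admissible lattices}\label{sect.adm}

Let $G$ be a split reductive $\bbZ$-group, $T$ a split maximal torus of rank $r$, $N=N_G(T)$ and $W=N/T$. Let $\Lambda$ and $\Lambda^\vee$ be the lattices of characters and cocharacters of $T$, and put $V=\Lambda^\vee\otimes\bbQ$. A lattice $Y$ with $\Lambda^\vee\subset Y\subset V$ defines an isogeny $T\to T_Y$ onto the torus with cocharacter lattice $Y$. Its kernel $\mu_Y$ has order $[Y:\Lambda^\vee]$. Over any field, $Y\mapsto\mu_Y$ is an inclusion-preserving bijection onto the set of finite subgroups of $T$.

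For $\chi\in\Lambda\otimes\bbQ$ and $y\in V$, let $W_{\chi,y}\subset W$ be the subgroup fixing both, and set
\[ \theta(\chi,y)=\sum_{w\in W/W_{\chi,y}}\la w\chi,\,\cdot\,\ra\,wy\ \in\operatorname{End}(V). \]
We call a $W$-stable lattice $Y\subset V$ \emph{admissible} if $\operatorname{id}_V$ is an integral linear combination of the $\theta(\chi,y)$ with $\chi\in\Lambda$ and $y\in Y$. Equivalently, there are a finite $W$-set $I$ and $W$-equivariant families $\chi_i\in\Lambda$, $y_i\in Y$ such that
\begin{equation}\label{e.adm}
v=\sum_{i\in I}\la\chi_i,v\ra\,y_i\qquad\text{for all $v\in V$.}
\end{equation}
Indeed, the sum over the orbit of $i$ is an integral multiple of $\theta(\chi_i,y_i)$. By \eqref{e.adm}, an admissible lattice contains $\Lambda^\vee$.

The condition says that $\Lambda^\vee\to Y$ factors through a permutation lattice. Such factorizations, and the divisor argument in part (b) below, are familiar from the work of Colliot-Th\'el\`ene and Sansuc on tori \cite{CTS}. Compare also Merkurjev's computation of the period of the generic torsor of a torus \cite{Me}.

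\begin{prop}\label{prop.adm}
(a) If $Y$ is admissible, then $N$ has a finite $\bbZ$-subgroup $S$, an extension of $W$ by $\mu_Y$, such that $H^1(X,S)\to H^1(X,N)$ is onto for every scheme $X$ satisfying \eqref{e.C}.

(b) If $k$ is a field and a finite subgroup $S$ controls $N_k$, then $S$ is an extension of $W$ by $(\mu_Y)_k$ for some admissible $Y$.
\end{prop}

\begin{proof}
(a) Choose $I$, $\chi_i$ and $y_i$ as in \eqref{e.adm}. Let $i$ represent an orbit and let $N_i\subset N$ be its stabilizer. The stabilizer of $\chi_i$ in $W$ is generated by reflections. It is the Weyl group of the Levi subgroup $M\supset T$ whose roots are those $\alpha$ with $\la\chi_i,\alpha^\vee\ra=0$. The character $\chi_i$ extends to $M$, and $N_i\subset M$. Hence $\chi_i$ extends to $N_i$ and defines an $N$-equivariant line bundle $N\times^{N_i}\bbA^1$ on the orbit of $i$.

We obtain an $N$-equivariant line bundle on the constant $\bbZ$-scheme $I$, with characters $(\chi_i)_{i\in I}$. It is trivial as a line bundle, since $\Pic(\bbZ)=0$. Apply Proposition~\ref{prop.mon} with $T'=T_Y$. By \eqref{e.adm}, $f$ is the natural isogeny $T\to T_Y$.

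(b) We may assume that $k$ is algebraically closed. Let $\varphi\colon U\to N/S$ be as in Lemma~\ref{lem.generic}, with $U$ open in a representation $A$. Since $S$ maps onto $W$, we have $S\cap T=\mu_Y$ for a $W$-stable lattice $Y$, and $N/S=T_Y$. Writing $g\in N(k)$ as a product of an element of $T(k)$ and an element of $S(k)$, we see that $g$ acts on $T_Y$ as $\bar g$ followed by a translation.

Let $I$ be the finite set of prime divisors of $A$ contained in $A\setminus U$. The group $N$ permutes them through $W$. An equation $F_i$ of the divisor $i$ satisfies $F_i(ta)=\chi_i(t)F_i(a)$ for some $\chi_i\in\Lambda$, and $\chi_{wi}=w\chi_i$. For a character $\lambda$ of $T_Y$, the function $\lambda\circ\varphi$ is invertible on $U$. Its order along $i$ is linear in $\lambda$, so there are $y_i\in Y$ with
\[ \lambda\circ\varphi=c_\lambda\prod_{i\in I}F_i^{\la\lambda,y_i\ra},\qquad c_\lambda\in k^\times. \]
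The functions $(\bar g\lambda)\circ\varphi$ and $\lambda\circ\varphi\circ g^{-1}$ differ by a constant factor, so $y_{wi}=wy_i$. Comparing $T$-weights in the displayed formula gives $\lambda=\sum_i\la\lambda,y_i\ra\chi_i$ for all $\lambda$. This is the transpose of \eqref{e.adm}.
\end{proof}

Now let $G$ be semisimple. For $v\in V$ put $\Gamma_v=\{w\in W\mid wv-v\in\Lambda^\vee\}$. We call $v$ \emph{quasi-isolated} if $\Gamma_v$ fixes no nonzero vector of $V$. Averaging over $\Gamma_v$ then shows that $|W|v\in\Lambda^\vee$. So the quasi-isolated vectors generate a $W$-stable lattice $Y_0\supset\Lambda^\vee$.

For $\Gamma\subset W$, the group $T^\Gamma$ is finite exactly when $V^\Gamma=0$. In that case it corresponds to the lattice $\{v\mid\Gamma\subset\Gamma_v\}$. Hence $\mu(G)=\mu_{Y_0}$.

\begin{lem}\label{lem.lower}
Every admissible lattice $Y$ contains $Y_0$.
\end{lem}

\begin{proof}
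Let $v$ be quasi-isolated and use \eqref{e.adm}. The fractional part $a_i$ of $\la\chi_i,v\ra$ is constant on the $\Gamma_v$-orbits in $I$. So $\sum a_iy_i$ is fixed by $\Gamma_v$, and is therefore zero. Thus $v=\sum(\la\chi_i,v\ra-a_i)\,y_i\in Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sect.thm2}

We keep the notation of \S\ref{sect.adm}, with $G$ almost simple, and we number roots and weights as in \cite{Bou}. For $G\not\simeq\Spin_8$ we will exhibit an admissible lattice $Y\subset Y_0$. Then $Y=Y_0$ by Lemma~\ref{lem.lower}, and the theorem follows from Proposition~\ref{prop.adm} and Lemma~\ref{lem.N}. The table in the introduction lists the indices $[Y:\Lambda^\vee]$.

Since $W$ acts absolutely irreducibly on $V$, each $\theta(\chi,y)$ is a scalar. Taking traces, we find
\begin{equation}\label{e.theta}
\theta(\chi,y)=\frac{[W:W_{\chi,y}]\,\la\chi,y\ra}{r}.
\end{equation}
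In particular $\theta(a\chi,by)=ab\,\theta(\chi,y)$ for $a,b\in\bbQ$.

We will use two observations. First, $v$ is quasi-isolated if the roots taking integer values on $v$ span $\Lambda\otimes\bbQ$, because the corresponding reflections lie in $\Gamma_v$. Secondly, if $v$ lies in a $W$-stable lattice, then for every root $\alpha$ so does
\begin{equation}\label{e.refl}
v-s_\alpha v=\la\alpha,v\ra\,\alpha^\vee.
\end{equation}

\medskip\noindent
{\bf Case 1. $G$ is of exceptional type.}
Let $\sum n_i\alpha_i$ be the highest root. The vector $\omega_i^\vee/n_i$ is quasi-isolated, since the highest root and the $\alpha_j$ with $j\ne i$ take integer values on it. By \eqref{e.refl}, $\alpha_i^\vee/n_i\in Y_0$. For a root $\alpha$, let $m_\alpha$ be the least common multiple of the $n_i$ such that $\alpha_i$ has the same length as $\alpha$. Then the lattice $Y$ spanned by all $\alpha^\vee/m_\alpha$ lies in $Y_0$. Formula \eqref{e.theta} gives the following values, with long roots listed first.
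\[
\begin{array}{c|ccccc}
 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
m_\alpha & 2,\ 3 & 6,\ 4 & 6 & 12 & 60\\
\theta(\alpha,\alpha^\vee/m_\alpha) & 3,\ 2 & 2,\ 3 & 4 & 3 & 1
\end{array}
\]
Hence $Y$ is admissible for $G_2$, $F_4$ and $E_8$.

For $E_6$ we have $\theta(\omega_1,\omega_1^\vee)=27\cdot\frac43\cdot\frac16=6$, and $3\omega_1$ lies in the root lattice. So the value $\theta(3\omega_1,3\omega_1^\vee/6)=9$ also occurs, and it is prime to $4$. For $E_7$ we have $\theta(\omega_7,\omega_7^\vee)=56\cdot\frac32\cdot\frac17=12$, and $2\omega_7$ lies in the root lattice. So the value $\theta(2\omega_7,2\omega_7^\vee/12)=4$ also occurs, and it is prime to $3$. Thus $Y$ is admissible for both isogeny types of $E_6$ and $E_7$.

\medskip\noindent
{\bf Case 2. $G=\SL_n/\mu_d$.}
Identify $V$ and its dual with the hyperplane $\sum x_i=0$ in $\bbQ^n$. The quotient of the weight lattice by the root lattice is $\bbZ/n\bbZ$, and $\omega_j$ has class $j$. For $e\mid n$, let $P_e$ be the lattice of weights whose class is divisible by $e$. Then $\Lambda=P_d$ and $\Lambda^\vee=P_{n/d}$. Put $Y=\frac1dP_{d'}$, with $d'$ as in the introduction.

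Every weight $v$ has $\Gamma_v=W$ and so lies in $Y_0$. Let $\rho$ be half the sum of the positive roots. For the cycle $c=(1\,2\,\dots\,n)$ we have $c\rho-\rho=-n\omega_1$. Hence $c\in\Gamma_{\rho/d}$, and $\rho/d$ is quasi-isolated. By \eqref{e.refl}, $dY_0$ contains the root lattice. It also contains $d\omega_1$ and $\rho$. The class of $\rho$ is $0$ for odd $n$ and $n/2$ for even $n$. Therefore $Y\subset Y_0$.

To see that $Y$ is admissible, it suffices to find, for each prime $p$, elements $\chi\in P_d$ and $y\in P_{d'}$ with $v_p(\theta(\chi,y))=v_p(d)$. By \eqref{e.theta},
\[ \theta(\alpha,\alpha)=2n\ \text{ for a root $\alpha$},\qquad
\theta(\omega_j,\omega_j)=\binom{n-1}{j-1}\frac{n-j}{n-1}. \]
Let $j$ be the largest power of $p$ dividing $d'$.

Suppose that $j=1$ or $v_p(j)<v_p(n)$. Then $v_p(\theta(\omega_j,\omega_j))=v_p(j)$. This is clear for $j=1$, and otherwise it holds because $v_p(n-i)=v_p(i)$ for $1\le i\le j$. So we can take $\chi=(d/j)\omega_j$ and $y=(d'/j)\omega_j$.

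In the remaining case $v_p(d')=v_p(d)=v_p(n)>0$. The definition of $d'$ forces $p$ to be odd, and we can take $\chi=y=\alpha$.

\medskip\noindent
{\bf Case 3. $G$ is of type $B$, $C$ or $D$, and $G\not\simeq\Spin_8$.}
Here $W$ acts on $V=\bbQ^r$ by signed permutations. Let $D\subset\bbZ^r$ be the lattice of vectors with even coordinate sum, let $s=(\frac12,\dots,\frac12)$, and let $D^*=\bbZ^r+\bbZ s$. We have
\[ \theta(e_1,e_1)=2,\qquad\theta(e_1+e_2,e_1+e_2)=4(r-1). \]
In view of the isomorphisms in low rank, including $\HSpin_8\simeq\SO_8$, it is enough to treat the following groups.

\smallskip
(i) $G=\SO_{2r+1}$ or $\Symp_{2r}$ with $r\ge2$, or $\SO_{2r}$ with $r\ge4$. Then $\Lambda=\Lambda^\vee=\bbZ^r$. Every $v\in Y=\frac12\bbZ^r$ is quasi-isolated, because $\Gamma_v$ contains all even sign changes. Since $\theta(e_1,\frac12e_1)=1$, the lattice $Y$ is admissible.

\smallskip
(ii) $G=\Spin_{2r+1}$ with $r\ge3$, or $\Spin_{2r}$ with $r\ge5$. Then $\Lambda=D^*$ and $\Lambda^\vee=D$. The roots taking integer values on $\frac12(e_1+e_2)$ span $\bbQ^r$, and the same holds for $\frac12(e_1+e_2+e_3)$. Hence $Y=\frac12\bbZ^r\subset Y_0$, and $Y$ is admissible as in (i).

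\smallskip
(iii) $G=\PSp_{2r}$ with $r\ge3$, $\PSO_{2r}$ with $r\ge4$, or $\HSpin_{2r}$ with $r\ge6$ even. In the first two cases $\Lambda^\vee=D^*$ and we put $j=1$. In the third $\Lambda^\vee=D+\bbZ s$ and we put $j=2$. Always $\Lambda\supset D$ and $r>2j$. Consider
\[ v=(\underbrace{0,\dots,0}_{j},\ \underbrace{\tfrac12,\dots,\tfrac12}_{j},\ \tfrac14,\dots,\tfrac14). \]
The element of $W$ which negates the first $2j$ coordinates lies in $\Gamma_v$. Let $w$ exchange the first two blocks of coordinates and negate all coordinates. In type $D_r$ with $r$ odd, precompose $w$ with the sign change of the first coordinate, so that $w\in W$ in all cases. Then $wv=v-s$, so $w\in\Gamma_v$. These two elements have no common nonzero fixed vector, so $v\in Y_0$. Applying \eqref{e.refl} to the root $e_1-e_r$, we get $\frac14D\subset Y_0$.

The coordinates of $4v$ have sum $r$. So if $r$ is odd, then $Y=\frac14\bbZ^r\subset Y_0$, and $Y$ is admissible because $\theta(2e_1,\frac14e_1)=1$. If $r$ is even, then $Y=\frac14D$ is admissible, because
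\[ \theta(2e_1,\tfrac12e_1)=2\quad\text{and}\quad\theta\bigl(e_1+e_2,\tfrac14(e_1+e_2)\bigr)=r-1. \]

\medskip\noindent
{\bf Case 4. $G=\Spin_8$.}
Here $\Lambda=D^*$ and $\Lambda^\vee=D$. There are three lattices $Y_1,Y_2,Y_3$ strictly between $\frac12D$ and $\frac12D^*$. They are permuted by triality, and each contains $D$ with index $2^5$. One of them is $\frac12\bbZ^4$, so all three are admissible. The vector $\frac12(e_1+e_2)$ is quasi-isolated, so $\frac12D\subset Y_0\subset Y_1\cap Y_2=\frac12D$. Thus $\mu(G)=T[2]$. It remains to show that every admissible $Y$ contains some $Y_i$.

We first claim that $v_2(\theta(\chi,y))\ge2$ for all $\chi\in D^*$ and $y\in D$. We may assume that $\chi\ne0$. Then $W_{\chi,y}$ is a proper parabolic subgroup of $W$, and
\[ \theta(\chi,y)=48\,\la\chi,y\ra/|W_{\chi,y}|. \]
The claim is clear unless $8$ divides $|W_{\chi,y}|$. In that case $W_{\chi,y}$ has type $A_1^3$ and order $8$, or type $A_3$ and order $24$. Up to $W$ and triality, $\chi$ and $y$ then both lie on the line $\bbQ(e_1+e_2)$, or both on $\bbQ e_1$. Either way $\la\chi,y\ra$ is even, and the claim follows.

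Let $Y$ be admissible, so that $Y\supset\frac12D$. If $[Y:\frac12D]$ were odd, the claim would give $v_2(\theta(\chi,y))\ge1$ for all $\chi\in\Lambda$ and $y\in Y$, which is impossible. So $Y$ contains some $y\in\frac14D\setminus\frac12D$. If $y\in\frac12D^*$, then $\frac12D+\bbZ y$ is one of the $Y_i$. Otherwise $\la\alpha,y\ra\in\frac14+\frac12\bbZ$ for some root $\alpha$. Then \eqref{e.refl} gives $\frac14\alpha^\vee\in Y$, whence $Y\supset\frac14D\supset\frac12D^*$. This finishes the proof of Theorem~\ref{thm2}. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sect.thm3}

Recall from \cite{Se} that the torsion primes of $G$ are the prime divisors of $|\pi_1([G,G])|$, together with the following primes attached to the simple factors: $2$ for $B_r$ $(r\ge3)$, $D_r$ $(r\ge4)$ and $G_2$; $2$ and $3$ for $F_4$, $E_6$ and $E_7$; and $2$, $3$ and $5$ for $E_8$.

If a torsion prime $p$ is not invertible in $k$, then $k$ maps to an algebraically closed field of characteristic $p$. By the result of Reichstein and Vistoli quoted in the introduction, no finite \'etale subgroup controls $G_k$. So only the first assertion of the theorem needs proof.

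Fix an integer $t\ge1$. Call a split reductive $\bbZ$-group \emph{good} if it is controlled by a finite subgroup which is \'etale over $\bbZ[1/t]$. We must show that $G$ is good if its torsion primes divide $t$. Products of good groups are good, and we have two further rules.

\smallskip
(1) If $[G,G]$ is good, so is $G$. Indeed, for a $G$-torsor $E$ over a semilocal ring, $E/[G,G]$ is a torsor under a split torus and has a section.

\smallskip
(2) Let $G\to G'$ be a central isogeny whose degree divides a power of $t$. If $G'$ is good, so is $G$. Indeed, if $S$ is the preimage of $S'\subset G'$, then $G/S=G'/S'$, and the kernel of the isogeny is \'etale over $\bbZ[1/t]$.

\smallskip
By (1) we may assume that $G=(\prod G_i)/C$, with each $G_i$ simply connected and almost simple. Let $C_i$ be the image of $C$ in $G_i$. The prime divisors of $|C_i|$ divide $|C|$, hence $t$. Applying (2) to $G\to\prod G_i/C_i$, we may assume that $G$ is almost simple.

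The subgroup $S$ of Theorem~\ref{thm2} is \'etale wherever the order of $S\cap T$ is invertible. For $\Spin_8$ this order is $2^5$, and for the other groups it is given in the table. Its prime divisors are torsion primes, except possibly in the three cases below. In particular, $\PGL_n$ is good whenever the prime divisors of $n$ divide $t$.

\medskip\noindent
{\bf Case 1. $G=\Symp_{2r}$.}
Every symplectic module of rank $2r$ over a semilocal ring has a symplectic basis. So the trivial subgroup controls $G$.

\medskip\noindent
{\bf Case 2. $G=G_2$.}
Here $G$ is the automorphism group of the split octonion algebra $\Cay(\bbZ\times\bbZ;1,1)$, obtained from $\bbZ\times\bbZ$ by two Cayley--Dickson doublings. It contains $S=\bbZ/2\bbZ\times\mu_2\times\mu_2$, where the first factor acts on $\bbZ\times\bbZ$ and the other two rescale the doubling generators. Every octonion algebra over a semilocal ring $R$ has the form $\Cay(L;a,b)$, with $L/R$ quadratic \'etale and $a,b\in R^\times$ \cite[\S19]{GPR}. This is the twist of the split algebra by the $S$-torsor $(L,(a),(b))$. So $S$ controls $G$, and it is \'etale over $\bbZ[1/2]$.

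\medskip\noindent
{\bf Case 3. $G=\SL_n/\mu_d$.}
Write $n=ab$, where the prime divisors of $a$ divide $d$ and $\gcd(b,d)=1$. Let $M\subset G$ be the block diagonal Levi subgroup with $b$ blocks of size $a$. Then $[M,M]=(\SL_a)^b/\mu_d$ has a central isogeny onto $(\PGL_a)^b$, of degree dividing $a^b$. So $M$ is good by (1) and (2), and it suffices to show that $M$ controls $G$.

Let $E$ be a $G$-torsor over a semilocal ring $R$, and let $A$ be the associated Azumaya algebra of degree $n$. Say that a finitely generated projective left $A$-module has \emph{size} $l$ if it has constant rank $nl$ over $R$. The scheme $E/M$ parametrizes ordered decompositions of $A$ as a direct sum of $b$ left ideals of size $a$. We must find such a decomposition.

A module of size $l$ maps onto every module of size $l'\le l$. Indeed, this is clear modulo the Jacobson radical of $R$, and a surjection lifts by projectivity and Nakayama's lemma. The kernel has size $l-l'$. Hence the sizes that occur are exactly the nonnegative multiples of an integer $g$, which divides $n$, and modules of equal size are isomorphic.

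Let $p$ be a prime divisor of $b$, and $q$ the largest power of $p$ dividing $n$. Choose $u\ge1$ with $uq\equiv1\pmod d$, and put $U=(\bigwedge^q\bbZ^n)^{\otimes u}$. Then $\mu_d$ acts trivially on the left $\mathrm M_n(\bbZ)$-module $\operatorname{Hom}(U,\bbZ^n)$. Twisting this module by $E$ gives a projective $A$-module of size $\binom nq^u$, which is prime to $p$. Thus $g$ is prime to $b$, and $g\mid a$. If $P$ has size $a$, then $A\simeq P^{\oplus b}$, as required. \qed

\section{Twisted forms}\label{sect.forms}

We end with two consequences for groups that need not be split. Twisting by an $S$-torsor over $k$ preserves the property that $S$ controls an ambient group, because the twisting bijections on $H^1$ are functorial \cite[III.2.6]{Gir}.

\begin{prop}
Let $G$ and $S$ be as in Theorem~\ref{thm2}. Let $k\neq0$ be a semilocal ring and $G'$ the twist of $G_k$ by a $G$-torsor $E$. For every maximal torus $T'\subset G'$, the group $N_{G'}(T')$ is controlled by a twisted form of $S_k$, and by no finite subgroup of smaller order.
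\end{prop}

This applies to all inner forms of adjoint groups, and so to all groups of type $G_2$, $F_4$ and $E_8$.

\begin{proof}
The torus $T'$ is a section of $E/N$, that is, a reduction of $E$ to $N$. This $N$-torsor reduces further to an $S$-torsor. Twisting $S\subset N$ by the latter gives the required subgroup. The lower bound is Theorem~\ref{thm2}(b), applied to a geometric fiber.
\end{proof}

\begin{prop}
Let $G$ be a semisimple group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$ over a semilocal ring $k$. Then $G$ is controlled by a finite \'etale subgroup if and only if its torsion primes are invertible in $k$.
\end{prop}

\begin{proof}
Necessity follows from Theorem~\ref{thm3}, applied to the geometric fibers. For $F_4$, $E_6$, $E_7$ and $E_8$ we have $2h=24$, $24$, $36$ and $60$, respectively. The prime divisors of these numbers are the torsion primes, so sufficiency follows from Theorem~\ref{thm1}(b). A group of type $G_2$ is the twist of the split group by a $G_2$-torsor. This torsor reduces to the subgroup $S$ of \S\ref{sect.thm3}, Case 2, and the corresponding twist of $S$ is as required.
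\end{proof}

\end{document}
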